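\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\bK}{\overline{\mathcal{K}}}
\newcommand{\bL}{\overline{\mathcal{L}}}
\newcommand{\vep}{\varepsilon}
\newcommand{\at}[1]{^{[#1]}}
\newcommand{\cl}[1]{\langle #1\rangle}
\newcommand{\clo}{\langle\emptyset\rangle}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

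\begin{document}

\title[Weighted sum formulas for MZVs]
{The number of weighted sum formulas for multiple zeta values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A weighted sum formula evaluates a combination of the multiple zeta values of weight $n$ and depth $k$ as a multiple of $\zeta(n)$, for all $n$ at once. Guo and Xie found one in every depth, with coefficients built from powers of $2$, and Kadota obtained about $k/2$ of them. We show that these coefficients, which form a space of dimension $2^k$, admit at least $2^{k-9}$ linearly independent formulas when $k$ is large. For coefficients built from powers of $1,\dots,b$ with $b\geq 3$, the number of independent formulas is asymptotic to the trivial upper bound $b^k$. For all $k$ and $b$ we also determine which integer multiples of $\zeta(n)$ occur, and we realize each of them explicitly.
\end{abstract}

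\maketitle

\section{Introduction}

For a vector $\vec s=(s_1,\dots,s_k)$ of positive integers with $s_1\geq 2$, the multiple zeta value (MZV) of depth $k$ and weight $s_1+\dots+s_k$ is
$$
\zeta(\vec s\,)=\sum_{m_1>\dots>m_k>0}\frac{1}{m_1^{s_1}\cdots m_k^{s_k}}.
$$
Let $I(k,n)$ be the set of these vectors with depth $k$ and weight $n$. The {\bf sum formula}, due to Euler for $k=2$ and to Granville~\cite{Gr} and Zagier in general, says that $\sum_{\vec s\in I(k,n)}\zeta(\vec s\,)=\zeta(n)$ for $n>k$. Ohno and Zudilin~\cite{OZ} found the weighted analogue $\sum_{i=2}^{n-1}2^i\zeta(i,n-i)=(n+1)\zeta(n)$. Guo and Xie~\cite{GX} extended it to all depths $k\geq 2$:
\begin{equation}\label{eq:gx}
\sum_{\vec s\in I(k,n)}\big[\cC(s_1,\dots,s_{k-1})-\cC(s_2,\dots,s_{k-1})\big]\zeta(\vec s\,)=n\zeta(n),
\end{equation}
where $\cC(s_1,\dots,s_l)=2^{s_1+\dots+s_l-l}+\sum_{j=1}^{l}2^{s_1+\dots+s_j-j}$.

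To compare such identities, let $\cW_{k,b}$ be the space of functions
\begin{equation}\label{eq:W}
W(\vec s\,)=\sum_{\vec a\in\{1,\dots,b\}^k}c_{\vec a}\,a_1^{s_1-1}\cdots a_k^{s_k-1},\qquad c_{\vec a}\in\QQ.
\end{equation}
It has dimension $b^k$. By a {\bf weighted sum formula} we mean an identity
\begin{equation}\label{eq:wsf}
\sum_{\vec s\in I(k,n)}W(\vec s\,)\zeta(\vec s\,)=f(n)\zeta(n)\qquad\text{for all } n>k,
\end{equation}
with $W\in\cW_{k,b}$ and with $f$ integer valued. Eq.~(\ref{eq:gx}) is an example with $b=2$. Ong, Eie and Liaw~\cite{OEL} gave another one in even depth, and Kadota~\cite[Section~3]{Ka} placed it in a family of $\lfloor k/2\rfloor$ formulas with $b=2$. Formulas with larger $b$ follow from the parametrized sum formulas of Gangl, Kaneko and Zagier~\cite{GKZ} in depth two and of Machide~\cite{Ma1,Ma2} in depths three and four. As far as we know, the number of independent formulas known for $b=2$ grows only linearly with $k$.

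In this paper we find all possible right hand sides of Eq.~(\ref{eq:wsf}), and the order of magnitude of the number of formulas for each of them.

\begin{theorem}\label{thm:main}
{\bf (Weighted sum theorem)} Let $k,b\geq 2$, and let $f$ be an integer valued function on the integers $n>k$.
\begin{enumerate}
\item[(a)] Eq.~$(\ref{eq:wsf})$ has a solution $W\in\cW_{k,b}$ if and only if
\begin{equation}\label{eq:f}
f(n)=\sum_{a=1}^b f_a(n)\,a^n\quad\text{with } f_a\in\QQ[n],\quad \deg f_a<\min\big(k,\lfloor b/a\rfloor\big).
\end{equation}
\item[(b)] In that case the solutions form an affine space whose dimension $N(k,b)$ does not depend on $f$. For fixed $b$ and $k\to\infty$,
$$
N(k,2)\geq\Big(\frac1{448}-o(1)\Big)2^k,\qquad
N(k,b)=b^k-O\big((0.96\,b)^k\big)\quad (b\geq 3).
$$
\end{enumerate}
\end{theorem}

Thus, for large $k$, Eq.~(\ref{eq:gx}) belongs to a family of formulas with the same kind of coefficients, the same right hand side $n\zeta(n)$, and at least $2^{k-9}$ free parameters. Since $N(k,b)\leq b^k$, part (b) gives the exact order of growth for $b=2$ and the asymptotics for $b\geq 3$. We do not know whether $N(k,2)/2^k$ tends to $1$.

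The formulas counted in part (b) arise as solutions of a finite system of linear equations over $\QQ$ (Proposition~\ref{pp:crit}), and we have no closed form for them. Those needed for part (a) are explicit. Write $(h)_d=h(h+1)\cdots(h+d-1)$.

\begin{theorem}\label{thm:expl}
{\bf (Weighted sum formulas of higher degree)} Let $\vec p=(p_1,\dots,p_r)$ be a vector of positive integers with sum $k$. Define
$$
W_{\vec p}(\vec s\,)=\sum_{Y,\,e}\,(d_1-1)!\,\prod_{j=2}^k(h_j)_{d_j}\prod_{j=1}^k\bigg(\sum_{l=0}^{d_j}(-1)^{d_j-l}\binom{d_j}{l}(h_j+l)^{s_j-1}\bigg).
$$
Here the sum is over all decompositions $\{1,\dots,k\}=Y_1\sqcup\dots\sqcup Y_r$ with $|Y_i|=p_i$ and all integers $e_1,\dots,e_r$ with $1\leq e_i\leq\min Y_i$, and
$$
d_j=\#\{i\mid e_i=j\},\qquad h_j=\#\{i\mid e_i<j\leq\max Y_i\}.
$$
Then $W_{\vec p}\in\cW_{k,r}$, and for all $n>k$,
$$
\sum_{\vec s\in I(k,n)}W_{\vec p}(\vec s\,)\zeta(\vec s\,)=\zeta(n)\prod_{i=1}^{r-1}(n-k-i).
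$$
\end{theorem}

The case $r=1$ is the sum formula. The case $r=2$ is Kadota's family, in which $\vec p=(1,k-1)$ gives Eq.~(\ref{eq:gx}). Kadota also expands a product of three Riemann zeta values, and remarks that the expansion for any number of factors seems hard to write down. When $\vec p=(1,1,1)$, the theorem reads
$$
\sum_{\vec s\in I(3,n)}\big[(3^{s_1-1}-2^{s_1}+1)2^{s_2-1}-2^{s_1-1}+2\big]\zeta(\vec s\,)=\frac{(n-4)(n-5)}{12}\,\zeta(n).
$$

In Section~\ref{sec:main} we express the generating function of the weighted sums as a noncommutative infinite product, and we deduce Theorem~\ref{thm:main} from Theorem~\ref{thm:expl} and two dimension estimates. Section~\ref{sec:expl} proves Theorem~\ref{thm:expl}. The estimates for $b=2$ and for $b\geq3$ occupy Section~\ref{sec:two} and Section~\ref{sec:three}. Our main tool is the reordering of a product of linear factors. This device comes from the work of Moser and Veselov~\cite{MV} on discrete integrable systems and of Borodin~\cite{Bor} on isomonodromy for difference equations.

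\section{Generating functions and the weighted sum theorem}\label{sec:main}

Sections~\ref{ss:gen} and~\ref{ss:refac} give a linear criterion for a weighted sum to vanish in every weight. Section~\ref{ss:proof} applies it to Theorem~\ref{thm:main}.

\subsection{Generating functions of weighted sums}\label{ss:gen}
For $W$ as in Eq.~(\ref{eq:W}) and small $t$, put
$$
F_W(t)=\sum_{n>k}t^{n-k}\!\!\sum_{\vec s\in I(k,n)}\!\!W(\vec s\,)\zeta(\vec s\,)
=\sum_{\vec a}c_{\vec a}\!\!\sum_{m_1>\dots>m_k>0}\!\Big(\frac1{m_1-a_1t}-\frac1{m_1}\Big)\prod_{i=2}^k\frac1{m_i-a_it}.
$$

\begin{lemma}\label{lem:an}
\begin{enumerate}
\item[(a)] $F_W$ is meromorphic on $\CC$. Its poles are positive rational numbers, and a pole with denominator $q$ has order at most $\min(k,\lfloor b/q\rfloor)$.
\item[(b)] If $F_W$ is a polynomial, or vanishes at all negative integers, then $F_W=0$.
\end{enumerate}
\end{lemma}

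\begin{proof}
(a) The last series converges locally uniformly away from the points $m/a$. Suppose that the $i$-th factor of a term is singular at a point $t_0$ with denominator $q$. Then $m_i=a_it_0$, so $q\mid a_i$, and distinct such $i$ have distinct $a_i$. Hence each term has at most $\min(k,\lfloor b/q\rfloor)$ singular factors.

(b) If $\operatorname{Re}t\leq0$, then $|m-at|\geq m$. So the series for $F_W(t)/t$ is dominated termwise by a multiple of the series for $\zeta(2,1,\dots,1)$. Thus $F_W(t)/t$ is bounded on this half plane and tends to $0$ as $t\to-\infty$. As $F_W(0)=0$, this settles the polynomial case. The zeros $t_j$ of a nonzero bounded holomorphic function on the half plane satisfy Blaschke's condition $\sum_j|\operatorname{Re}t_j|/(1+|t_j|^2)<\infty$, which fails for the negative integers.
\end{proof}

\subsection{Reordering of linear factors}\label{ss:refac}
Let $\cA=\QQ\langle y_0,\dots,y_b\rangle$, graded by word length, and let $S=y_0+\dots+y_b$. We write $V_k$ for the part of degree $k$ of a graded space $V$, and $L_g$, $R_g$ for left and right multiplication by $g$. Let $(\phi\mid w)$ denote the coefficient of a word $w$ in $\phi$. For $W$ as in Eq.~(\ref{eq:W}), define
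$$
\ell_W(\phi)=\sum_{\vec a}c_{\vec a}\big[(\phi\mid y_{a_1}y_{a_2}\cdots y_{a_k})-(\phi\mid y_0y_{a_2}\cdots y_{a_k})\big].
$$
This linear form vanishes on $S\cA$. It also vanishes on $J^2$, where $J$ is the two-sided ideal generated by $y_0$.

Fix $1\leq q\leq b$. A {\bf class} is the intersection $C$ of $\{0,\dots,b\}$ with a residue class modulo $q$. Define algebra endomorphisms $\rho_q\at\vep$ and $\lambda_q\at\vep$ by the following partial fraction expansions in $u$, one pair for each class:
\begin{equation}\label{eq:pf}
\prod_{a\in C}^{\longrightarrow}\Big(1+\frac{\vep y_a}{u+a}\Big)=1+\sum_{a\in C}\frac{\vep\rho_q\at\vep(y_a)}{u+a},\qquad
\prod_{a\in C}^{\longleftarrow}\Big(1+\frac{\vep y_a}{u+a}\Big)=1+\sum_{a\in C}\frac{\vep\lambda_q\at\vep(y_a)}{u+a}.
\end{equation}
From left to right, $a$ increases in the first product and decreases in the second. Explicitly, $\rho_q\at\vep(y_a)$ is the increasing product of the factors $1+\vep y_c/(c-a)$ for $c\in C$, with $y_a$ in place of the factor $c=a$. The same factors in decreasing order give $\lambda_q\at\vep(y_a)$. Both maps preserve $J$. Letting $u\to\infty$ shows that both fix $S_C=\sum_{a\in C}y_a$, and hence $S$.

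Each of these maps is a power series in $\vep$ with constant term the identity, in which the coefficient of $\vep^j$ raises the degree by $j$. Such a series is invertible, and it acts on $\RR\langle\!\langle y_0,\dots,y_b\rangle\!\rangle$ for every real $\vep$. Infinite sums will always be read degree by degree. Put
$$
\theta_q\at\vep=\lambda_q\at\vep\big(\rho_q\at\vep\big)^{-1},\qquad
\beta_q\at\vep=\prod_{1\leq a\leq b,\ q\mid a}^{\longleftarrow}\Big(1+\frac{\vep y_a}{a}\Big),
$$
and define operators $\Theta_{q,j}$ and $\gamma_i$ on $\cA$ by
$$
\Theta_q\at\vep(\phi)=\theta_q\at\vep(\phi)\,\beta_q\at\vep=\sum_{j\geq0}\vep^j\Theta_{q,j}(\phi),\qquad
\big(\rho_1\at\vep\big)^{-1}=\sum_{i\geq0}\vep^i\gamma_i.
$$
Let $\cU$ be the algebra of operators generated by all $\Theta_{q,j}$. Let $\cE\subseteq\cA$ be the subalgebra generated by the homogeneous components of $(1+y_0)\cdots(1+y_b)$. Finally, define the graded subspace
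$$
\cM=\sum_{i\geq0}\gamma_i\big(\cU(\cE)\big)\subseteq\cA .
$$

\begin{prop}\label{pp:crit}
If $\ell_W$ vanishes on $\cM_k$, then $W$ satisfies Eq.~$(\ref{eq:wsf})$ with $f=0$.
\end{prop}

\begin{proof}
For real $\tau\geq0$ and an integer $H\geq1$, consider the pairs of integers $(a,m)$ with $0\leq a\leq b$ and $0<m-a\tau\leq H$. Let $\Pi_H(\tau)$ be the product of the factors $1+y_a/m$ over these pairs. The factors are arranged from left to right by decreasing $m-a\tau$, and ties are broken by increasing $a$. The factors with $j-1<m-a\tau\leq j$ have product $1+S/j+O(j^{-2})$. Hence
$$
\Pi(\tau)=\lim_{H\to\infty}H^{-S}\,\Pi_H(\tau)
$$
exists coefficientwise. The limit is unchanged if a bounded number of factors at the left end of $\Pi_H(\tau)$ are added, removed or permuted.

The function $\Pi$ is a right continuous step function, and it can jump only at a rational $\tau>0$ with denominator $q\leq b$. At such a point, the pairs with a given value $m-a\tau=v>0$ are indexed by the elements $a$ of one class. Their contribution to $\Pi(\tau)$ is the first product in Eq.~(\ref{eq:pf}), with $\vep=1/\tau$ and $u=v/\tau$. Their contribution to the left limit $\Pi(\tau^-)$ is the second product, which is the image of the first under $\theta_q\at{1/\tau}$. The left limit also contains, at its right end, the pairs with $m=a\tau>0$, and these contribute $\beta_q\at{1/\tau}$. Since $\theta_q\at{1/\tau}$ fixes $S$, we obtain
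$$
\Pi(\tau^-)=\Theta_q\at{1/\tau}\big(\Pi(\tau)\big).
$$

The components of $\Pi(0)$ lie in $\RR\otimes\cE$, and the coefficients of $(\Theta_q\at\vep)^{-1}$ lie in $\cU$. So the components of every $\Pi(\tau)$ lie in $\RR\otimes\cU(\cE)$. For an integer $\tau\geq1$, Eq.~(\ref{eq:pf}) gives
$$
\big(\rho_1\at{1/\tau}\big)^{-1}\Pi(\tau)=\lim_{H\to\infty}H^{-S}\prod_{1\leq m\leq H}^{\longleftarrow}\Big(1+\sum_{a=0}^b\frac{y_a}{m+a\tau}\Big).
$$
Apply $\ell_W$. The left hand side gives $0$ by hypothesis. The right hand side gives $F_W(-\tau)$, because $\ell_W(S\cA)=0$. Lemma~\ref{lem:an}(b) now shows that $F_W=0$.
\end{proof}

\subsection{Proof of the weighted sum theorem}\label{ss:proof}
We need two estimates for the size of $\cM$. They are proved in Section~\ref{sec:two} and Section~\ref{sec:three}.

\begin{theorem}\label{thm:two}
For $b=2$, the codimension of $(\cM+J+S\cA)_k$ in $\cA_k$ is at least $\big(\frac1{448}-o(1)\big)2^k$.
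\end{theorem}

\begin{theorem}\label{thm:three}
For $b\geq3$, the image of $\cM_k$ in $\cA/J^2$ has dimension $O((0.96\,b)^k)$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(a) Let $1\leq r\leq\min(k,\lfloor b/a\rfloor)$, and choose $\vec p$ with $r$ entries and sum $k$. The function $a^{s_1+\dots+s_k-k}W_{\vec p}(\vec s\,)$ lies in $\cW_{k,b}$. By Theorem~\ref{thm:expl}, its weighted sum is $a^n\zeta(n)$ times a polynomial in $n$ of degree exactly $r-1$. Rational linear combinations therefore realize every function of the form~(\ref{eq:f}), integer valued or not.

Conversely, suppose that Eq.~(\ref{eq:wsf}) holds. From $1/\zeta(n)=\sum_m\mu(m)m^{-n}$ we get
$$
G(t):=\sum_{n>k}f(n)t^n=\sum_{m\geq1}\mu(m)(t/m)^kF_W(t/m).
$$
On compact sets the terms on the right are $O(m^{-2})$ for large $m$, so $G$ is meromorphic on $\CC$. The denominator of a rational number $t$ divides that of $t/m$. Hence the description of the poles in Lemma~\ref{lem:an}(a) holds for $G$ as well.

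By Borel's theorem~\cite{Bo}, a power series with integer coefficients that is meromorphic on a disc of radius greater than $1$ is a rational function. By Fatou's lemma~\cite{Fa}, the reciprocals of its poles are then algebraic integers. So the poles of $G$ are among the points $1/a$ with $1\leq a\leq b$, with orders at most $\min(k,\lfloor b/a\rfloor)$. Thus $f$ agrees for large $n$ with a function of the form~(\ref{eq:f}). That function is realized by some $W'\in\cW_{k,b}$. Then $F_{W-W'}$ is a polynomial, and it is zero by Lemma~\ref{lem:an}(b). Hence the agreement holds for all $n>k$.

(b) The solutions form a coset of the kernel of $W\mapsto F_W$, so $N(k,b)$ is the dimension of this kernel. For $b\geq3$ the estimate follows from Proposition~\ref{pp:crit} and Theorem~\ref{thm:three}, since $\ell_W(J^2)=0$.

For $b=2$, let $\ell$ be a linear form on $\cA_k$ that vanishes on $(\cM+J+S\cA)_k$, and put $c_{\vec a}=\ell(y_{a_1}\cdots y_{a_k})$. Then $\sum_{a_1}c_{\vec a}=0$ for all $a_2,\dots,a_k$, so $\ell=\ell_W$ for the corresponding $W$. Now apply Proposition~\ref{pp:crit} and Theorem~\ref{thm:two}.
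\end{proof}

\section{Proof of Theorem~\ref{thm:expl}}\label{sec:expl}

As in~\cite{OEL,Ka}, we combine the shuffle product with Ohno's relation. To treat any number of factors we extract the connected terms by means of the chromatic polynomial. This is the mechanism of Mayer's cluster expansion for a gas of hard rods.

Identify $\vec s$ with the word $x_0^{s_1-1}x_1\cdots x_0^{s_k-1}x_1$, and call $x_0^{s_j-1}x_1$ its $j$-th block. The linear extension of $\zeta$ is multiplicative for the shuffle product of such words~\cite{IKZ}. Ohno's relation~\cite{Oh}, applied to the dual indices
$$
(p_1+1,\dots,p_j+1)\quad\text{and}\quad(2,\{1\}^{p_j-1},\dots,2,\{1\}^{p_1-1}),
$$
says that $\sum_{\vec v}\zeta(\vec s+\vec v\,)t^{|\vec v|}$ is the same for these two indices $\vec s$. Here $\vec v$ runs over the vectors of nonnegative integers of the same length as $\vec s$, the sum of its entries is $|\vec v|$, and $\{c\}^a$ means $a$ copies of $c$.

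Let $u_p=\sum_{n>p}t^{n-p}\sum_{\vec s\in I(p,n)}\vec s$, regarded as a series of words, and put $\varphi_i(m)=t/(m^{p_i}(m-t))$. In terms of concatenation, Ohno's relation becomes
\begin{equation}\label{eq:ohno}
\zeta(u_{p_j}\cdots u_{p_1})=\sum_{m_1>\dots>m_j>0}\varphi_1(m_1)\cdots\varphi_j(m_j).
\end{equation}
For $B\subseteq\{1,\dots,r\}$, let $E_B$ be the sum of $\prod_{i\in B}\varphi_i(m_i)$ over all families of pairwise distinct positive integers $m_i$, $i\in B$. We compute in two ways the coefficient of $X$ in
\begin{equation}\label{eq:part}
\sum_\pi X(X-1)\cdots(X-|\pi|+1)\prod_{B\in\pi}E_B,
\end{equation}
where $\pi$ runs over the set partitions of $\{1,\dots,r\}$. Recall that the chromatic polynomial of a graph is the sum of $X(X-1)\cdots(X-|\pi|+1)$ over the partitions $\pi$ of its vertices into independent sets.

First, a term $\prod_i\varphi_i(m_i)$ occurs in~(\ref{eq:part}) multiplied by the chromatic polynomial of the graph that joins $i$ and $j$ when $m_i=m_j$. This graph is a disjoint union of complete graphs. The coefficient of $X$ is $(-1)^{r-1}(r-1)!$ if all $m_i$ are equal, and it is zero otherwise. So the coefficient of $X$ in~(\ref{eq:part}) is $(-1)^{r-1}$ times
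\begin{equation}\label{eq:first}
(r-1)!\sum_{m\geq1}\frac{t^r}{m^k(m-t)^r}=\sum_{n>k}t^{n-k}\zeta(n)\prod_{i=1}^{r-1}(n-k-i).
\end{equation}

Second, call a {\bf coloring} of a word an assignment of the colors $1,\dots,r$ to its letters such that the letters of color $i$ spell a word occurring in $u_{p_i}$. The {\bf span} of a color is the interval from its first letter to its last. By Eq.~(\ref{eq:ohno}) and the shuffle product, $\prod_{B\in\pi}E_B$ is the sum of $\zeta(\vec s\,)t^{n-k}$ over all $n$, all $\vec s\in I(k,n)$, and all colorings of $\vec s$ in which the colors in each $B\in\pi$ have disjoint spans.

A colored word therefore occurs in~(\ref{eq:part}) multiplied by the chromatic polynomial of the intersection graph of its spans. Let $g_i$ be the number of other spans that contain the first letter of color $i$. These spans meet each other. Taking the colors in order of first appearance, we see that the chromatic polynomial is $\prod_i(X-g_i)$. The color of the first letter has $g_i=0$. So the coefficient of $X$ is $(-1)^{r-1}\prod' g_i$, where the product is over the other colors.

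It remains to show that the sum of $\prod'g_i$ over the colorings of $\vec s$ is $W_{\vec p}(\vec s\,)$. Let $Y_i$ be the set of blocks whose letter $x_1$ has color $i$, and let $e_i$ be the block in which color $i$ first appears. Then $h_j$ spans enter block $j$ from the left, and $d_j$ spans start in it. The latter have $g_i=h_j,h_j+1,\dots,h_j+d_j-1$. Hence $\prod'g_i=(d_1-1)!\prod_{j\geq2}(h_j)_{d_j}$. Given $Y$ and $e$, the $s_j-1$ letters $x_0$ of block $j$ may take any of $h_j+d_j$ colors, provided that each of the $d_j$ new colors is used. By inclusion and exclusion, the number of ways to do this is the inner sum in the definition of $W_{\vec p}$. Comparison with Eq.~(\ref{eq:first}) proves the identity.

Finally, $h_j+l\leq r$, and the base $h_j+l=0$ does not contribute. For $j=1$ this is because $s_1\geq2$. For $j\geq2$, the equality $h_j=0$ forces $d_j\geq1$ and so $(h_j)_{d_j}=0$. Thus $W_{\vec p}\in\cW_{k,r}$.\qed

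\medskip
For $\vec p=(1,k-1)$, only colorings with overlapping spans contribute. Suppose that the overlap runs from block $i$ to block $j$, where $1\leq i\leq j<k$. There are $(1+\delta_{j,k-1})(2^{s_i-1}-1-\delta_{i,1})\prod_{l=i+1}^j2^{s_l-1}$ such colorings. The sum over $i$ telescopes, and we obtain
$$
W_{(1,k-1)}(\vec s\,)=\cC(s_1,\dots,s_{k-1})-\cC(s_2,\dots,s_{k-1})-k-1.
$$
Together with the sum formula, this recovers Eq.~(\ref{eq:gx}).

\section{Proof of Theorem~\ref{thm:two}}\label{sec:two}

We place all but a negligible part of $\cM$ in a left ideal, and then show that this ideal has too few generators to fill the free algebra.

\subsection{Two left ideals}
Throughout this section $b=2$, and we work in $\cB=\cA/J=\QQ\langle P,Q\rangle$, where $P=y_1$ and $Q=y_2$. Let $\cB_+$ be the part of positive degree, and put $Z=P+\frac12Q$. On $\cB$ we have $\Theta_2\at\vep=1+\frac\vep2R_Q$. For $q=1$ we drop the subscript $q$, and we write $\Theta_1\at\vep=T\at\vep=\sum_j\vep^jT_j$. Then
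\begin{gather*}
\rho\at\vep(P)=P(1+\vep Q),\qquad \rho\at\vep(Q)=(1-\vep P)Q,\\
\lambda\at\vep(P)=(1+\vep Q)P,\qquad \lambda\at\vep(Q)=Q(1-\vep P),\\
\beta\at\vep=(1+\tfrac\vep2Q)(1+\vep P)=\lambda\at\vep(1+\vep Z).
\end{gather*}
We omit the superscript when $\vep=1$. Thus $T=\lambda R_{1+Z}\rho^{-1}$.

Let $D$ be the derivation with $D(P)=-D(Q)=[Q,P^2]$. Solving $\theta\at\vep\rho\at\vep=\lambda\at\vep$ gives
$$
\theta\at\vep(P)=P+\vep[Q,P]+\vep^2\big(P[Q,P]-[Q,P]Q\big)+O(\vep^3).
$$
Hence $\theta\at\vep(\phi)=(1+\vep S)(\phi+\vep^2D\phi)(1+\vep S)^{-1}+O(\vep^3)$, as one checks on the generators $P$ and $S$. It follows that
\begin{equation}\label{eq:T12}
T_1=L_S-\tfrac12R_Q,\qquad T_2\phi\equiv D\phi+\tfrac12\phi\,QP\pmod{\cB_+Q}.
\end{equation}

Let $\vec\jmath=(j_1,\dots,j_r)$ run over the finite sequences of integers $\geq2$, including the empty one, and put $T_{\vec\jmath}=T_{j_1}\cdots T_{j_r}$. Define graded left ideals, and their spaces of generators, by
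$$
\cK=\sum_{\vec\jmath}\cB\cdot T_{\vec\jmath}(Q),\qquad
\cL=\sum_{i,\,\vec\jmath}\cB\cdot\gamma_iT_{\vec\jmath}(Q),\qquad
\bK=\cK/\cB_+\cK,\qquad\bL=\cL/\cB_+\cL.
$$
For $w\in\cK$ we have $R_w(\cK)\subseteq\cB_+\cK$. In particular $T_1(\cK)\subseteq\cB_+\cK$. Since $T\at\vep(\phi\psi)=\theta\at\vep(\phi)T\at\vep(\psi)$, every $T_j$ preserves $\cK$ and $\cB_+\cK$. So the $T_j$ act on $\bK$, where $T_1=0$. Since $(\rho\at\vep)^{-1}$ is multiplicative, each $\gamma_i$ induces a map $\bK\to\bL$.

Let $\cl{\vec\jmath\,}\in\bK$ be the class of $T_{\vec\jmath}(Q)$. It has degree $|\vec\jmath\,|+1$. These classes span $\bK$, and the classes $\gamma_i\cl{\vec\jmath\,}$ span $\bL$.

To obtain relations among them, let $\cF_d\subseteq\bK$ be the space of classes of those elements $\rho(\psi)$ that lie in $\cK$, where $\psi\in\cB$ has degree at most $d$ and need not be homogeneous. If $v\in\cF_d$ has homogeneous components $v_e$, then applying $\rho^{-1}=\sum_i\gamma_i$ gives
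\begin{equation}\label{eq:gauge}
\sum_{i\geq0}\gamma_i\,v_{e-i}=0\quad\text{in }\bL\qquad\text{for all }e>d.
\end{equation}

\subsection{Preparatory lemmas}
Put $w_2=QP^2-\frac12Q^2P$ and $w_3=QPQP$.

\begin{lemma}\label{lem:trunc}
The elements $w_2$ and $w_3$ lie in $\cK$, with classes $-\cl2$ and $-2\cl3$. Moreover $\cl j=0$ for $j\geq4$.
\end{lemma}

\begin{proof}
The components of $T(\rho(Q))=(1-\theta(P))\,T(Q)$ lie in $\cK$, and its class is $\clo+\sum_{j\geq2}\cl j$. On the other hand,
$$
T(\rho(Q))=\lambda(Q)\beta=Q(1-P)(1+\tfrac12Q)(1+P)\equiv Q-w_2-\tfrac12w_3\pmod{\cB_+Q}.
$$
Now compare homogeneous components.
\end{proof}

\begin{lemma}\label{lem:vm}
For odd $m\geq1$, the element $v^{(m)}=T\at{m/(m-2)}\cdots T\at{m/3}T\at{m/1}\clo$ lies in $\cF_m$. Here $v^{(1)}=\clo$.
\end{lemma}

\begin{proof}
Write $\mathsf p_x=1+P/x$ and $\mathsf q_x=1+Q/x$, and take all products with $j$ increasing from left to right. Let
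$$
\psi_m=Q\prod_{j=1}^{m-1}\Big(1+\frac P{j-m/2}+\frac Qj\Big),\qquad\pi_m=\rho\at{2/m}(\psi_m).
$$
Then $\psi_m$ has degree $m$. By Eq.~(\ref{eq:pf}) and the equality $\beta\at{2/m}=\mathsf q_m\mathsf p_{m/2}$,
$$
\pi_m=\mathsf p_{-m/2}\,Q\prod_{j=1}^{m-1}\mathsf p_{j-m/2}\,\mathsf q_j,\qquad
T\at{2/m}(\pi_m)=Q\,\mathsf p_{-m/2}\prod_{j=1}^{m}\mathsf q_j\,\mathsf p_{j-m/2}.
$$
Therefore $\pi_{m+2}=\mathsf p_{-m/2-1}\cdot T\at{2/m}(\pi_m)\cdot\mathsf q_{m+1}$. Starting from $\pi_1=\mathsf p_{-1/2}Q$, we find by induction that $\pi_m$ lies in $\cK$ and has class $T\at{2/(m-2)}\cdots T\at{2/1}\clo$.

Let $\delta$ be the automorphism of $\cB$ that multiplies $P$ and $Q$ by $m/2$. Conjugation by $\delta$ replaces $\vep$ by $m\vep/2$ in $\rho\at\vep$ and in $T\at\vep$. So $\rho(\delta\psi_m)=\delta\pi_m$ lies in $\cK$ and has class $\frac m2v^{(m)}$.
\end{proof}

The next lemma rests on the fact that $D$, which is a Lax flow of Manakov's type~\cite{Man}, is compatible with the reordering of factors.

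\begin{lemma}\label{lem:sym}
There is an operator $K$ of degree $3$ on $\bK$ such that $K\clo=3\cl3$, the operator $\Lambda=T_2+K$ commutes with $T$, and $\Lambda(\cF_d)\subseteq\cF_{d+2}$ for all $d$.
\end{lemma}

\begin{proof}
Let $D'$ be the derivation with $D'(P)=-D'(Q)=(QP)^2-(PQ)^2$. Put $\Delta=D+D'$ and $Y=1+Q$. Then $\Delta(P)=-\Delta(Y)=(YP)^2-(PY)^2$, and expanding gives
$$
\Delta(PY)=[P+Y,(PY)^2],\qquad\Delta(YP)=[P+Y,(YP)^2].
$$
We have $\rho(P)=PY$, $\lambda(P)=YP$ and $D(P)=[S,P^2]$, and both $D$ and $\Delta$ kill $S$. Hence
\begin{equation}\label{eq:lax}
\Delta\rho=\rho D,\qquad\Delta\lambda=\lambda D.
\end{equation}

Let $g=Z^2-P^2=\frac12(PQ+QP)+\frac14Q^2$ and $\Sigma=D+R_g$. Since $D(Z)=\frac12[Q,P^2]=[g,Z]$, the operator $\Sigma$ commutes with $R_Z$. Define $\Lambda=\rho\Sigma\rho^{-1}$, which is $\Delta+R_{\rho(g)}$ by Eq.~(\ref{eq:lax}). From $T=\lambda R_{1+Z}\rho^{-1}$ and Eq.~(\ref{eq:lax}) we get
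\begin{equation}\label{eq:comm}
T\Lambda T^{-1}=\lambda\Sigma\lambda^{-1}=\Lambda+R_w,\qquad w=\lambda(g)-\rho(g).
\end{equation}
Modulo $\cB_+Q$ we have
$$
\rho(g)\equiv\tfrac12QP-\tfrac12PQP,\qquad
\lambda(g)\equiv\tfrac12QP-\tfrac12PQP-\tfrac12w_2-\tfrac34w_3 .
$$
So $w\in\cK$ by Lemma~\ref{lem:trunc}. Put $K=D'-\frac12R_{PQP}$. By Eq.~(\ref{eq:T12}), $\Lambda=T_2+K+E$, where $E$ maps $\cB$ into $\cB_+Q$. Eq.~(\ref{eq:comm}) now reads
$$
KT-TK=T(T_2+E)-(T_2+E+R_w)T.
$$
Taking homogeneous components, we see that every $[K,T_j]$ preserves $\cK$. Also $K(Q)=(PQ)^2-\frac32w_3$ lies in $\cK$ and has class $3\cl3$. By induction on the length of $\vec\jmath$, all $KT_{\vec\jmath}(Q)$ lie in $\cK$. Since $K(\phi\psi)=D'(\phi)\psi+\phi K(\psi)$, the operator $K$ preserves $\cK$ and $\cB_+\cK$.

On $\bK$ both $E$ and $R_w$ vanish. So there $\Lambda=T_2+K$, and it commutes with $T$ by Eq.~(\ref{eq:comm}). The last assertion follows from $\Lambda\rho(\psi)=\rho(\Sigma\psi)$, because $\Sigma$ has degree $2$.
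\end{proof}

\begin{lemma}\label{lem:lead}
There are elements $v'\in\cF_5$ and $v''\in\cF_7$ such that $v'-\cl3$ has only components of degree greater than $4$, and $v''-\cl{3,2}$ has only components of degree greater than $6$.
\end{lemma}

\begin{proof}
The component of degree $5$ of $[T,\Lambda]=0$ is $[K,T_2]=[T_3,T_2]$. Applying it to $\clo$ gives $K\cl2=2\cl{2,3}+\cl{3,2}$. We compute modulo components of degree at least $7$, using $T_1=0$ and $\cl4=\cl5=0$. The coefficients are as follows.
$$
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|cccccc}
&\clo&\cl2&\cl3&\cl{2,2}&\cl{2,3}&\cl{3,2}\\ \hline
\Lambda\clo&0&1&3&0&0&0\\
\Lambda^2\clo&0&0&0&1&5&1\\
v^{(5)}&1&\frac{250}9&\frac{3500}{27}&\frac{625}9&\frac{3125}9&\frac{3125}{27}\\
v^{(7)}&1&\frac{259\cdot7^2}{225}&\frac{3527\cdot7^3}{3375}&\frac{35\cdot7^4}{225}&\frac{103\cdot7^5}{675}&\frac{155\cdot7^5}{3375}
\end{array}
$$
By Lemmas~\ref{lem:vm} and~\ref{lem:sym}, the element
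$$
v'=\tfrac{27}{1250}\big(v^{(5)}-\clo-\tfrac{250}9\Lambda\clo-\tfrac{625}9\Lambda^2\clo\big)\equiv\cl3+\cl{3,2}
$$
lies in $\cF_5$. Then $\Lambda v'\equiv\cl{2,3}$ lies in $\cF_7$. Subtract from $v^{(7)}$ the multiples of $\clo$, $\Lambda\clo$, $v'$, $\Lambda^2\clo$ and $\Lambda v'$ that clear the first five columns. The coefficient left in the last column is
$$
\frac{155\cdot7^5}{3375}-\frac{35\cdot7^4}{225}-\frac{3527\cdot7^3}{3375}+3\cdot\frac{259\cdot7^2}{225}=\frac{2\cdot7^6}{1125}\neq0 .
$$
Dividing by it gives $v''$.
\end{proof}

\subsection{Counting the generators}
Call $\vec\jmath$ {\bf reduced} if it does not end in $(j,\{2\}^a)$ with $a\geq0$ and $j\geq a+4$. We claim that the $\cl{\vec\jmath\,}$ with $\vec\jmath$ reduced span $\bK$.

The components of $\Lambda^a\clo$ have degrees between $2a+1$ and $3a+1$, and the one of degree $2a+1$ is $\cl{\{2\}^a}$. By Lemmas~\ref{lem:trunc} and~\ref{lem:sym},
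$$
T\Lambda^a\clo=\Lambda^a\big(\clo+\cl2+\cl3\big)
$$
has no component of degree greater than $3a+4$. For $j\geq a+4$, its component of degree $j+2a+1$ therefore gives
$$
\cl{j,\{2\}^a}\in\sum_{j-a\leq i<j}T_i\bK .
$$
Applying any $T_{\vec\jmath}$ to this relation, we express the class of a sequence that is not reduced through lexicographically smaller sequences with the same sum. This proves the claim.

Hence $\bL$ is spanned by the $\gamma_i\cl{\vec\jmath\,}$ with $\vec\jmath$ reduced. Apply Eq.~(\ref{eq:gauge}) to the elements $\Lambda^a\clo\in\cF_{2a+1}$, $\Lambda^av'\in\cF_{2a+5}$ and $\Lambda^av''\in\cF_{2a+7}$. We find that, for all $a\geq0$, each of
\begin{equation}\label{eq:drop}
\gamma_i\cl{\{2\}^a}\ \ (i\geq1),\qquad\gamma_i\cl{\{2\}^a,3}\ \ (i\geq2),\qquad\gamma_i\cl{\{2\}^a,3,2}\ \ (i\geq2)
\end{equation}
lies in $\sum_{i'<i}\gamma_{i'}\bK$. The sequences that appear here are distinct and reduced. By induction on $i$, all the symbols in~(\ref{eq:drop}) can be removed from our spanning set.

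Give a symbol of degree $d$ the mass $2^{-d}$. Since $\sum_{\vec\jmath}2^{-|\vec\jmath\,|}=2$, the symbols $\cl{\vec\jmath\,}$ have total mass $1$. Those that are not reduced have mass
$$
2\sum_{a\geq0}\ \sum_{j\geq a+4}2^{-j-2a-1}=\frac17 .
$$
So the symbols $\gamma_i\cl{\vec\jmath\,}$ with $\vec\jmath$ reduced have mass $2\cdot\frac67$. Those in~(\ref{eq:drop}) have mass $\sum_{a\geq0}4^{-a}(\frac12+\frac1{32}+\frac1{128})=\frac{23}{32}$. Therefore
\begin{equation}\label{eq:mass}
\sum_{d\geq1}2^{-d}\dim\bL_d\leq\frac{12}7-\frac{23}{32}=\frac{223}{224}.
\end{equation}

Homogeneous lifts of a basis of $\bL$ generate $\cL$ as a left ideal. Also $\dim(\cB/S\cB)_e=2^{e-1}$ for $e\geq1$. By Eq.~(\ref{eq:mass}), the image of $\cL_k$ in $\cB/S\cB$ has dimension at most
$$
\dim\bL_k+\sum_{d<k}2^{k-d-1}\dim\bL_d\leq\Big(\frac{223}{448}+o(1)\Big)2^k .
$$
Thus $(\cL+S\cB)_k$ has codimension at least $(\frac1{448}-o(1))2^k$ in $\cB_k$.

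It remains to compare $\cM$ with $\cL$. By Eq.~(\ref{eq:T12}), the algebra $\cU$ acts on $\cB$ through the algebra generated by $R_Q$, the $T_j$ with $j\geq2$, and the central operator $L_S$. A monomial in these operators that involves $R_Q$ maps $\cB$ into $\cK$. Hence the image of $\cM$ in $\cB$ lies in
$$
\cL+\sum_{i,\,a,\,\vec\jmath}\gamma_i\,L_S^a\,T_{\vec\jmath}(\cE).
$$
The image of $\cE$ is generated by $S$ and $PQ$. So the Hilbert series of the second summand is bounded coefficientwise by $(1-x)^{-1}(1-x-x^2)^{-2}$, whose coefficients are $o(2^k)$. This proves Theorem~\ref{thm:two}.\qed

\section{Proof of Theorem~\ref{thm:three}}\label{sec:three}

Now $b\geq3$, and again $\cB=\cA/J$. Put $\xi=1/(0.96\,b)$, and call a graded space $V$ {\bf small} if $\sum_k\xi^k\dim V_k<\infty$. Smallness passes to graded subspaces, quotients, finite sums and tensor products. If $V$ is small and $V_0=0$, then the symmetric algebra of $V$ is small, since $\prod_k(1-\xi^k)^{-\dim V_k}$ converges. It suffices to show that the image of $\cM$ in $\cA/J^2$ is small.

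\subsection{Preparatory lemmas}
Define operators $t_{ij}=t_{ji}$ on $\cB$, for distinct $i,j\in\{0,\dots,b\}$, as follows. Put $t_{0j}=R_{y_j}$. For $i,j\geq1$, let $t_{ij}$ be the derivation that sends $y_i$ to $[y_j,y_i]$, sends $y_j$ to $[y_i,y_j]$, and kills the other letters. A check on generators shows that these operators satisfy the infinitesimal braid relations of Kohno~\cite{Ko}:
$$
[t_{ij},t_{lm}]=0,\qquad[t_{ij},t_{il}+t_{jl}]=0\qquad(i,j,l,m\text{ distinct}).
$$
Put $\sigma_d=\sum_{i=0}^{b-d}t_{i,i+d}$ for $d\geq1$, so that $\sigma_d=0$ for $d>b$.

\begin{lemma}\label{lem:rel}
The following identities hold on $\cB$.
\begin{enumerate}
\item[(a)] $\Theta_{q,1}=\sum_{q\mid d}\sigma_d/d$, and $\Theta_{b,j}=0$ for $j\geq2$.
\item[(b)] $\sum_{q\mid d}\sigma_d$ commutes with $\Theta_q\at\vep$. Moreover $\sum_d\sigma_d=L_S$ commutes with $\cU$.
\item[(c)] For all $d,e\geq1$,
$$
\Big[\sigma_d,\sum_{j\geq1}\sigma_{e+jd}\Big]+\Big[\sigma_e,\sum_{j\geq1}\sigma_{d+je}\Big]=0 .
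$$
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The coefficient of $\vep$ in $\theta_q\at\vep(y_a)$ is $\sum_c[y_c,y_a]/|c-a|$, where $c$ runs over the other elements of the class of $a$. The coefficient of $\vep$ in $\beta_q\at\vep$ is $\sum y_a/a$, over the positive multiples $a\leq b$ of $q$. This gives the first formula. On $\cB$ the map $\theta_b\at\vep$ is the identity, and $\beta_b\at\vep=1+\vep y_b/b$. This gives the second.

(b) We have $\sum_{q\mid d}\sigma_d=\partial+R_{S_{C_0}}$. Here $C_0$ is the class of $0$, and $\partial$ is the derivation that acts as $[S_C,\cdot\,]$ on the subalgebra generated by the letters of each class $C$. The map $\theta_q\at\vep$ preserves this subalgebra and fixes $S_C$, so it commutes with $\partial$. Together with $\partial\beta_q\at\vep=[S_{C_0},\beta_q\at\vep]$, this gives the first assertion. For $q=1$ the operator is $L_S$, which commutes with $\cU$ because every $\theta_q\at\vep$ fixes $S$.

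(c) For $i<j<l$ the braid relations give $[t_{ij},t_{jl}]=[t_{jl},t_{il}]=[t_{il},t_{ij}]$. Put
$$
\Gamma(d,e)=\sum_{0\leq i\leq b-d-e}\big([t_{i,i+d},t_{i+d,i+d+e}]-[t_{i,i+e},t_{i+e,i+d+e}]\big).
$$
Let $d<l$. In $[\sigma_d,\sigma_l]$ only pairs of intervals with a common endpoint contribute. Those placed end to end give $\Gamma(d,l)$, and the nested ones give $-\Gamma(d,l-d)$. Summing over $l=e+jd$ with $j\geq1$, we obtain $[\sigma_d,\sum_{j\geq1}\sigma_{e+jd}]=-\Gamma(d,e)$. The identity follows since $\Gamma$ is antisymmetric.
\end{proof}

\begin{lemma}\label{lem:small}
The image $\cU'$ of $\cU$ in $\operatorname{End}(\cB)$ is small.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:rel}(a) and (b), $\cU'$ is generated by the central element $L_S$, by $\sigma_2,\dots,\sigma_b$, and by the $\Theta_{q,j}$ with $q<b$ and $j\geq2$. Apart from $L_S$, there are $b-1$ generators in each positive degree. Order them so that $\sigma_2>\dots>\sigma_b$ are the largest, and order the monomials of a given degree lexicographically. We choose a set of {\bf forbidden pairs}, each of which is a combination of smaller monomials.

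If $b=3$, we take the pairs $\sigma_2\Theta_{2,j}$ with $j\geq2$. They equal $\Theta_{2,j}\sigma_2$ by Lemma~\ref{lem:rel}(b).

If $b\geq4$, we take the pairs $\sigma_d\sigma_l$ with $b/2<l\leq b$ and $2\leq d\leq l/2$. Such a pair is the largest monomial in Lemma~\ref{lem:rel}(c) with $e=l-d$. The number of these pairs is
$$
\nu=\sum_{b/2<l\leq b}\big(\lfloor l/2\rfloor-1\big)\geq b^2/16 .
$$
Indeed, $\nu=1$ for $b=4$ and $\nu=2$ for $b=5$. For $b\geq6$ we have $\nu\geq\sum_l(l-3)/2\geq b(3b-11)/16$.

The monomials that contain no forbidden pair span $\cU'$ over $\QQ[L_S]$. Two occurrences of forbidden pairs cannot overlap. By inclusion and exclusion, the generating series of these monomials is therefore $1/h(x)$, where
$$
h(x)=1-\frac{(b-1)x}{1-x}+\sum_{\omega\text{ forbidden}}x^{\deg\omega}.
$$

For $b=3$ we have $(1-x)h(x)=1-3x+x^3$. This decreases on $[0,1]$ and equals $73/72^3$ at $\xi=25/72$. For $b\geq4$ we have $(1-x)h(x)=1-bx+\nu x^2(1-x)$. This is positive on $[0,1/b]$. On $[1/b,\xi]$ it is at least $-\frac1{24}+\frac1{16}(1-\xi)$, which is positive because $\xi<\frac13$.

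In both cases $h$ has no zero on $[0,\xi]$. The series $1/h$ has nonnegative coefficients, so by Pringsheim's theorem it converges at $\xi$.
\end{proof}

\subsection{Passage to $\cA/J^2$}
Identify $J/J^2$ with $\cB\otimes\cB$ by $\phi y_0\psi\mapsto\phi\otimes\psi$. Abbreviate $\theta=\theta_q\at\vep$ and $\beta=\beta_q\at\vep$, and let $\beta'$ be the product of the factors of $\beta$ in the opposite order. We have $\rho_q\at\vep(y_0)=y_0\beta'$ and $\lambda_q\at\vep(y_0)=\beta y_0$, so $\theta(y_0)\theta(\beta')=\beta y_0$. Setting $y_0=0$ and then $u=0$ in Eq.~(\ref{eq:pf}) gives $\theta(\beta')\equiv\beta\pmod J$. Hence $\theta(y_0)\equiv\beta y_0\beta^{-1}\pmod{J^2}$, and $\Theta_q\at\vep$ acts on $J/J^2$ by
\begin{equation}\label{eq:rep}
\phi\otimes\psi\longmapsto\theta(\phi)\beta\otimes\beta^{-1}\theta(\psi)\beta .
\end{equation}

Consider all operators $\phi\mapsto\theta(\phi)\beta$ on the completion of $\cB$, where now $\theta$ is any automorphism that fixes the letters modulo higher degrees and $\beta$ is any series with constant term $1$. They form a prounipotent group. Such an operator determines $\beta$ and $\theta$, and Eq.~(\ref{eq:rep}) defines a representation of this group that is compatible with the gradings.

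Let $\mathfrak g$ be the graded Lie algebra generated by the coefficients of the series $\log\Theta_q\at\vep$ acting on $\cB$. It lies in the Lie algebra of this group, so it acts on $\cB\oplus J/J^2$, and the action is compatible with exponentials. The image $\cU''$ of $\cU$ in $\operatorname{End}(\cB\oplus J/J^2)$ is thus a quotient of the enveloping algebra of $\mathfrak g$. Since $\mathfrak g\subseteq\cU'$, Lemma~\ref{lem:small} shows that $\mathfrak g$ is small. By the Poincar\'e--Birkhoff--Witt theorem, $\cU''$ is small.

Let $\widetilde\cU$ be the image of $\cU$ in $\operatorname{End}(\cA/J^2)$, and let $\mathfrak n$ be the kernel of $\widetilde\cU\to\cU''$. An element of $\mathfrak n$ maps $\cA/J^2$ into $J/J^2$ and kills $J/J^2$, so $\mathfrak n^2=0$. Choose a graded complement $V$ of $\mathfrak n$ with $1\in V$, and let $V'\subseteq\widetilde\cU$ be the span of the $\Theta_{q,j}$. Both are small, and so is the projection $\mathfrak n'$ of $V'V$ to $\mathfrak n$ along $V$. The space $V+V\mathfrak n'$ contains $1$. It is stable under left multiplication by $V'$, because $V'V\subseteq V+\mathfrak n'$ and $\mathfrak n'\mathfrak n'=0$. Hence $\widetilde\cU=V+V\mathfrak n'$ is small.

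Finally, $\cE$ has at most one generator in each degree, so $\dim\cE_k\leq2^k$. As $2\xi<1$, it is small. The span of the $\gamma_i$ is also small. The image of $\cM$ in $\cA/J^2$ is a quotient of the tensor product of this span with $\widetilde\cU$ and $\cE$, and so it is small. This proves Theorem~\ref{thm:three}.\qed

\end{document}
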